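\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BG}{\mathbb{G}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\CZ}{\mathcal{Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\one}{\mathbf{1}}
\newcommand{\half}{\tfrac12}
\newcommand{\pair}[1]{\langle #1\rangle}

\newtheorem{thm}{Theorem}[section]
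\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Fourier Multipliers and $\gamma$-Functions]{Fourier Multipliers and Gamma Functions on Symplectic Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For the group $\BG_m\times\Sp_{2n}$ over a $p$-adic field, Jiang, Luo and Zhang constructed an explicit Fourier operator and a Schwartz space that satisfy the local conjectures of Braverman and Kazhdan for the standard $L$-function. We give a short proof of their four main theorems. After a Cayley transform and a Mellin transform, the operator becomes a Fourier multiplier of absolute value one on a space of symmetric matrices. Unitarity, the inversion formula and the stability of the Schwartz space then need only the Gauss integrals of Tate and Weil, and no representation theory. The functional equation of the zeta integrals and their divisibility by the $L$-factor are deduced from unitarity. The basic function is treated in every residue characteristic.
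\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tate's thesis \cite{Tt50} obtains the local factors of a character of a local field from the additive Fourier transform. Godement and Jacquet \cite{GJ72} do the same for $\GL_n$ with the Fourier transform on matrices. Braverman and Kazhdan \cite{BK00} conjectured that other representations $\rho$ of dual groups have their own Schwartz spaces and Fourier operators, each operator being convolution with an invariant distribution. The doubling method of Piatetski-Shapiro and Rallis \cite{GPSR87} suggests such a theory for the classical groups (\cite{BK02}, \cite{Li18}, \cite{Sh18}). For $p$-adic symplectic groups, Jiang, Luo and Zhang \cite{JLZ} wrote down the distribution and proved the conjectures. Our purpose is to give a much shorter proof of their theorems.

Let $F$ be a finite extension of $\mathbb{Q}_p$, with ring of integers $\CO$, uniformizer $\varpi$ and residue field of order $q$. Let $\psi$ be a nontrivial character of $F$. The measure $\mathrm{d}x$ on $F$ is self-dual for $\psi$, and the measure $\mathrm{d}^*x$ on $F^\times$ gives $\CO^\times$ volume one. For a quasi-character $\chi$ of $F^\times$, put $\chi_s=\chi|\cdot|^s$ and define $\Re\chi$ by $|\chi|=|\cdot|^{\Re\chi}$. Let $\mathrm{d}\chi$ be the measure dual to $\mathrm{d}^*x$ on the group $\wh{F^\times}$ of unitary characters.

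Fix $n\geq1$ and put
\[
H=\Sp_{2n}(F),\qquad G=F^\times\times H,\qquad \delta=n+\half .
\]
We use the measure $\mathrm{d}^*a\ud h$ on $G$, where $\Sp_{2n}(\CO)$ has volume one. Let $\rho$ be the standard representation of the dual group $\BC^\times\times\SO_{2n+1}(\BC)$.

\subsection{The theorems on $G$}

In terms of Tate's $\gamma$-factors, put
\begin{equation}\label{beta}
\beta_\psi(\chi)=\gamma(\half-n,\chi,\psi)\prod_{r=1}^n\gamma(2r-2n,\chi^2,\psi),
\qquad
\eta(t)=\int_{\wh{F^\times}}\beta_\psi(\chi)\chi(t)\ud\chi .
\end{equation}
The integral is taken one component at a time. For $t$ in a compact set only finitely many components contribute, because for highly ramified $\chi$ the factor $\beta_\psi(\chi)$ is a monomial of high degree in $\chi(\varpi)$. The function $\eta$ is the function $\eta_{\mathrm{pvs},\psi}$ of \cite[\S4.3]{JLZ}, and the kernel of \cite{JLZ} is
\begin{equation}\label{Phi}
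\Phi_{\rho,\psi}(a,h)=c_0\,\eta(a\det(h+1))\,|\det(h+1)|^{-\delta}.
\end{equation}
Here $c_0\ud h$ is the measure attached to an invariant volume form of $\Sp_{2n}$ over $\BZ$. If $\psi$ has conductor $\CO$, then $c_0=\prod_{i=1}^n(1-q^{-2i})$.

The group $G$ is open and dense in $X=[P,P]\backslash\Sp_{4n}(F)$, where $P$ is a Siegel parabolic subgroup (Section \ref{ssec-cone}). A function $f$ on $X$ gives the function $\phi_f(a,h)=|a|^\delta f(a,h)$ on $G$. Put
\[
\CC_X(G)=\{\phi_f\mid f\in\CC_c^\infty(X)\}\supset\CC_c^\infty(G).
\]
The {\bf Fourier operator} takes $\phi\in\CC_X(G)$ to $\Phi_{\rho,\psi}*\phi^\vee$, where $\phi^\vee(g)=\phi(g^{-1})$. This convolution has to be regularized. Indeed $\eta(t)$ decays only like $|t|^{1/2}$ at $0$, so \eqref{Phi} is not locally integrable along $\det(h+1)=0$. We insert the definition of $\eta$ and integrate over $G$ first:
\begin{equation}\label{FG}
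\CF_{\rho,\psi}\phi(g)=\int_{\wh{F^\times}}\Big(\int_G\Phi^\chi(gy)\phi(y)\ud y\Big)\ud\chi,
\qquad
\Phi^\chi(a,h)=c_0\beta_\psi(\chi)\frac{\chi(a\det(h+1))}{|\det(h+1)|^{\delta}} .
\end{equation}
The inner integral converges for large $\Re\chi$. We shall see that it continues to a rational function with no pole on $\wh{F^\times}$.

This is the operator of \cite{JLZ}, where it is introduced as a principal value and then handled through the Mellin description \eqref{FG} (\cite[Theorem 5.5 and Corollary 6.12]{JLZ}). Proposition \ref{pro:pv} shows directly that the principal value agrees with \eqref{FG} whenever it exists, and that it exists on a dense subspace of $L^2$. It also shows that the principal value can diverge, contrary to \cite[Corollary 5.4]{JLZ}. For this reason we take \eqref{FG} as the definition, and we regard $\Phi_{\rho,\psi}$ as the distribution $\phi\mapsto\CF_{\rho,\psi}\phi(1)$. The {\bf Schwartz space} of \cite{JLZ} is
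\[
\CS_\rho(G)=\CC_X(G)+\CF_{\rho,\psi}\,\CC_X(G).
\]

The four theorems below are Theorems 1.1--1.4 of \cite{JLZ}. The first is the central one, and is Conjecture 5.4 of \cite{BK00} for $(G,\rho)$.

\begin{thm}[Fourier Operator]\label{thm:L2}
The operator $\CF_{\rho,\psi}$ has a unitary extension to $L^2(G)$. This extension satisfies $\CF_{\rho,\psi^{-1}}\circ\CF_{\rho,\psi}=\Id$ and maps $\CS_\rho(G)$ onto itself.
\end{thm}

For $\ell\in\BZ$ let $G_\ell=\{(a,h)\mid |a|=q^{-\ell}\}$, and let $\Phi_\ell=\one_{G_\ell}\Phi_{\rho,\psi}$. In the next three theorems, $\chi\otimes\pi$ is any irreducible admissible representation of $G$, and $\wt\pi$ is the contragredient of $\pi$.

\begin{thm}[Fourier Coefficients]\label{thm:coef}
Each $\Phi_\ell$ lies in the Bernstein center of $G$. The series $(\chi_s\otimes\pi)(\Phi_{\rho,\psi}):=\sum_\ell(\chi_s\otimes\pi)(\Phi_\ell)$ converges for large $\Re s$, and its meromorphic continuation is
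\[
(\chi_s\otimes\pi)(\Phi_{\rho,\psi})=\gamma(\half,\chi_s^{-1}\otimes\wt\pi,\rho,\psi)\cdot\Id .
\]
\end{thm}

For $\phi\in\CS_\rho(G)$ and a matrix coefficient $\varphi$ of $\chi\otimes\pi$, the {\bf local zeta integral} is
\[
\CZ(s,\phi,\varphi)=\int_G\phi(a,h)\varphi(a,h)|a|^{s-\frac12}\ud^*a\ud h .
\]

\begin{thm}[Functional Equation]\label{thm:FE}
The integral $\CZ(s,\phi,\varphi)$ converges absolutely for large $\Re s$ to a rational function of $q^{-s}$, and
\[
\CZ(1-s,\CF_{\rho,\psi}\phi,\varphi^\vee)=\gamma(s,\chi\otimes\pi,\rho,\psi)\,\CZ(s,\phi,\varphi).
\]
\end{thm}

\begin{thm}[Local $L$-functions]\label{thm:L}
The quotient $\CZ(s,\phi,\varphi)/L(s,\chi\otimes\pi,\rho)$ lies in $\BC[q^{\pm s}]$. Moreover, $\CS_\rho(G)$ contains a function $\BL_\rho$, bi-invariant under $K_G=\CO^\times\times\Sp_{2n}(\CO)$, such that
\[
\CZ(s,\BL_\rho,\varphi_\circ)=L(s,\chi\otimes\pi,\rho)
\]
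whenever $\chi\otimes\pi$ is unramified and $\varphi_\circ$ is its spherical matrix coefficient with $\varphi_\circ(1)=1$. If $\psi$ has conductor $\CO$, then $\CF_{\rho,\psi}\BL_\rho=\BL_\rho$.
\end{thm}

In \cite{JLZ} the assertions on the basic function $\BL_\rho$ are proved for $p\neq2$. Here $p$ is arbitrary.

\subsection{Idea of the proof and earlier work}

The Cayley transform gives coordinates $(t,Y)$ on a dense open subset of $X$, with $t\in F^\times$ and $Y$ a symmetric matrix of size $2n$. After a Mellin transform in $t$, the Fourier operator is additive convolution with
\[
\beta_\psi(\chi)\,\chi(\det Y)|\det Y|^{-\delta}.
\]
Up to a phase, the additive Fourier transform of this distribution is
\[
T\mapsto\gamma(\half,\chi\chi_T,\psi)\,\chi(\det 2T)^{-1},
\]
where $\chi_T$ is a quadratic character. For unitary $\chi$ this has absolute value one, and Theorem \ref{thm:L2} follows from the Plancherel theorem for abelian groups. Unitarity then gives the functional equation for tempered representations on the line $\Re s=\frac12$. Read one coefficient at a time, that identity extends to all representations and yields both Theorem \ref{thm:FE} and the first part of Theorem \ref{thm:L}.

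The proof in \cite{JLZ} first builds a harmonic analysis on $\GL_1$ from fiber integrals on symmetric matrices of size $2n+1$, using Igusa's asymptotics and Ikeda's functional equation. It then draws on the poles, the adjoint and the composition law of the intertwining operators of $\Sp_{4n}$, on good sections, and on Yamana's g.c.d.\ theorem \cite{Y14}. Getz, Hsu and Leslie \cite{GHL} construct the Fourier transform on a general class of spaces that includes $X$, also by normalizing intertwining operators, following \cite{BK02}. The spectral constructions of \cite{GGH} and \cite{HY} apply to general $\rho$. They rest on the Harish-Chandra Plancherel formula and the local Langlands correspondence, and they define the operator by its spectrum instead of by a kernel.

None of these results is used here. The proof of Theorem \ref{thm:L2} needs only the formulas \eqref{tate}--\eqref{weil2} of Tate and Weil, abelian Fourier analysis, and basic facts on invariant measures. For the other three theorems we need the definition of the local factors, which we take from Lapid and Rallis \cite{LR05}, as \cite{JLZ} does. We also use the Langlands classification, the standard growth bounds for matrix coefficients and, for $\BL_\rho$, the Gindikin--Karpelevich formula.

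Several ingredients are due to others. The kernel and the use of the Cayley transform come from \cite{JLZ}, and the description of the operator through a pairing on $X$ comes from \cite{GHL}. Viewing an intertwining operator as a Fourier multiplier on the big cell is an old idea, used for instance by Stein \cite{St67}. The formula for the multiplier, Proposition \ref{pro:mult}, is the functional equation for symmetric matrices of even size (\cite{PSR87}, \cite{Sw95}, \cite{Ik17}), which also underlies the normalization in \cite{LR05}. Lemma \ref{lem:sweet} is due to Sweet (\cite{Sw95}; see \cite[\S2.7]{Sz23}). We prove both in full, so that the main computation is not left to a reference. Reading a functional equation as an identity of formal series is a device found in \cite{JPSS}.

\subsection{Organization of the paper}

Section \ref{sec-mult} computes the multiplier. Section \ref{sec-X} proves Theorem \ref{thm:L2}, and ends with the comparison with the principal value, which no other proof uses. Section \ref{sec-gamma} proves Theorems \ref{thm:coef}, \ref{thm:FE} and \ref{thm:L}. We drop $\rho$ and $\psi$ from the notation when this causes no confusion.

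\section{A Fourier Multiplier for $\beta_\psi(\chi)$}\label{sec-mult}

The quasi-characters of $F^\times$ form a disjoint union of copies of $\BC^\times$, each with coordinate $\chi(\varpi)$. We call a function of $\chi$ {\sl polynomial} if it is a Laurent polynomial on each component and vanishes on all but finitely many components. These are exactly the Mellin transforms of functions in $\CC_c^\infty(F^\times)$.

\subsection{Gauss integrals}

A {\sl ball} is a set $\varpi^k\CO$. An oscillatory integral over $F$ means the common value of the integrals over all large balls. For $\Re\chi>0$ and $t\in F^\times$, Tate's functional equation gives
\begin{equation}\label{tate}
\int_F\chi(x)\psi(tx)\frac{\mathrm{d}x}{|x|}=\chi(t)^{-1}\gamma(1,\chi^{-1})=\chi(-t)^{-1}\gamma(0,\chi)^{-1}.
\end{equation}
Recall that $\gamma(0,\chi)$ has a simple zero at $\chi=1$, a simple pole at $\chi=|\cdot|$, and no other zeros or poles. Also $|\gamma(\frac12,\chi)|=1$ for unitary $\chi$.

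Let $T$ be an invertible symmetric matrix of size $k$, and write $T[v]={}^tvTv$. For all sufficiently large lattices $\Lambda\subset F^k$,
\begin{equation}\label{weil}
\int_\Lambda\psi(T[v])\ud v=\omega(T)\,|\det 2T|^{-\frac12},
\end{equation}
where the Weil index $\omega$ is a unitary character of the Witt group. If $k$ is even, then
\begin{equation}\label{weil2}
\omega(xT)=\chi_T(x)\omega(T),\qquad \chi_T(x):=(x,(-1)^{k/2}\det T),
\end{equation}
where $(\cdot,\cdot)$ is the Hilbert symbol. See \cite{W64} and \cite[Appendix]{Rao}.

\begin{lem}[Sweet]\label{lem:sweet}
For $\Re\mu>0$,
\[
\int_F\mu(x)\omega(-x)\psi(x)\frac{\mathrm{d}x}{|x|}=|2|^{\frac12}\mu(-4)^{-1}\frac{\gamma(\frac12,\mu)}{\gamma(0,\mu^2)} .
\]
\end{lem}

\begin{proof}
By analytic continuation we may assume that $\Re\mu<\frac12$. Put $\nu=\mu^{-1}|\cdot|^{1/2}$. For a ball $B$ of large radius $R$, let
\[
g(y)=\int_B\psi(yu^2+u)\ud u .
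\]
Suppose that $1/(2y)\in B$. Then $|y|R^2\geq R$ is large, so completing the square and applying \eqref{weil} gives $g(y)=\omega(y)|2y|^{-1/2}\psi(-1/(4y))$. Suppose that $1/(2y)\notin B$. Then $y$ is small and $1+2yu$ is a unit for all $u\in B$. If $B_0$ is a fixed ball on which $\psi$ is nontrivial, the integral over $u+B_0$ is a multiple of $\int_{B_0}\psi((1+2yu)w)\ud w=0$. Hence $g(y)=0$. The substitution $y=-1/(4x)$ now gives the absolutely convergent identity
\[
\int_F\nu(y)g(y)\frac{\mathrm{d}y}{|y|}=|2|^{-\frac12}\mu(-4)\int_{2x\in B}\mu(x)\omega(-x)\psi(x)\frac{\mathrm{d}x}{|x|}.
\]
On the other hand, for any ball $A$, Fubini's theorem gives
\[
\int_A\nu(y)g(y)\frac{\mathrm{d}y}{|y|}=\int_B\mu^2(u)\psi(u)\Big(\int_{u^2A}\nu(y)\psi(y)\frac{\mathrm{d}y}{|y|}\Big)\frac{\mathrm{d}u}{|u|}.
\]
The inner integral is bounded uniformly in $u$ and $A$. By \eqref{tate} it tends to $\gamma(\frac12,\mu)$ as $A$ grows. By dominated convergence and \eqref{tate} again, the right-hand side tends to $\gamma(\frac12,\mu)/\gamma(0,\mu^2)$.
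\end{proof}

\subsection{Homogeneous distributions on symmetric matrices}

Let $S_m$ be the space of symmetric $m\times m$ matrices, with the measure $\mathrm{d}Y=\prod_{i\leq j}\mathrm{d}Y_{ij}$. Let $S_m^\circ$ be the set of invertible ones. The group $\GL_m(F)$ acts by $Y\mapsto gY\,{}^tg$, and hence acts on functions. A distribution $E$ is {\sl $\lambda$-homogeneous} if $E(gu)=\lambda(\det g)E(u)$ for all $g$ and all $u\in\CC_c^\infty(S_m)$.

\begin{lem}\label{lem:hom}
Let $u\in\CC_c^\infty(S_m)$ and $c\in F^\times$. There is $u^\circ\in\CC_c^\infty(S_m^\circ)$ such that, for every quasi-character $\lambda$ and every $\lambda$-homogeneous distribution $E$,
\[
\prod_{r=0}^{m-1}\big(\lambda(c)-|c|^r\big)\cdot E(u)=E(u^\circ).
\]
\end{lem}

\begin{proof}
Let $r<m$. The matrices of rank $r$ form finitely many orbits, each open in their union. Consider the orbit of $\diag(Y_0,0)$, where $Y_0\in S_r^\circ$. It is a single $\SL_m(F)$-orbit, since the stabilizer contains elements of every determinant. Through $A\mapsto AY_0\,{}^t\!A$, it is the quotient of the set of $m\times r$ matrices of rank $r$ by an orthogonal group. That group is unimodular and preserves $\mathrm{d}A$, so the orbit carries a quotient measure, which is $|\cdot|^r$-homogeneous.

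Choose $g$ with $\det g=c$, and suppose that $u$ vanishes on matrices of rank less than $r$. Then $gu-|c|^ru$ has integral zero over each orbit of rank $r$. An invariant distribution on a homogeneous space is unique up to a scalar. Therefore, on matrices of rank $r$, this function equals a finite sum $\sum_i(g_iv_i-v_i)$ with $g_i\in\SL_m(F)$ and test functions $v_i$. Extend each $v_i$ to a test function on the open set of matrices of rank at least $r$. Then
\[
u'=gu-|c|^ru-\sum_i(g_iv_i-v_i)
\]
vanishes on matrices of rank at most $r$, and $E(u')=(\lambda(c)-|c|^r)E(u)$. Apply this step for $r=0,\dots,m-1$.
\end{proof}

For $\Re\chi\geq\frac{m+1}2$, the locally bounded function
\[
K_{m,\chi}(Y)=\chi(\det Y)|\det Y|^{-\frac{m+1}2}
\]
defines a $\chi^2$-homogeneous distribution. So does $\one_OK_{m,\chi}$, for any orbit $O\subset S_m^\circ$. The value of either one on a function in $\CC_c^\infty(S_m^\circ)$ is polynomial in $\chi$. Applying Lemma \ref{lem:hom} with $c=\varpi$, and then with $c\in\CO^\times$, we obtain the following.

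\begin{cor}\label{cor:cont}
The distributions $K_{m,\chi}$ and $\one_OK_{m,\chi}$ continue to rational families of $\chi^2$-homogeneous distributions. Their poles are simple, and occur only where $\chi^2=|\cdot|^r$ with $r\in\{0,\dots,m-1\}$. On a given test function they vanish on all but finitely many components.
\end{cor}

\subsection{The multiplier}

Put $\wh u(Y)=\int_{S_m}u(T)\psi(\tr TY)\ud T$ and $\wh E(u)=E(\wh u)$. We abbreviate $K_{2n,\chi}$ to $K_\chi$.

\begin{pro}\label{pro:mult}
There is a function $\kappa$ on $S_{2n}^\circ$, constant on orbits and of absolute value one, such that
\begin{equation}\label{mult}
\beta_\psi(\chi)\wh{K}_\chi(T)=\kappa(T)\,\gamma(\half,\chi\chi_T)\,\chi(\det 2T)^{-1}
\end{equation}
as rational families of distributions on $S_{2n}$. For $\Re\chi\leq0$ the right-hand side is a locally bounded function.
\end{pro}

\begin{proof}
We first compute $\wh K_{m,\chi}$ on $S_m^\circ$, for every $m$ and for large $\Re\chi$. This distribution is $\chi^{-2}|\cdot|^{m+1}$-homogeneous. Hence on each open orbit it is a multiple of the locally constant function $\chi(\det T)^{-1}$. Fix $T\in S_m^\circ$. If the lattice $\Lambda\subset S_m$ is large, then $\wh K_{m,\chi}$ is constant on $T+\Lambda^\perp$, where $\Lambda^\perp$ is the annihilator of $\Lambda$. Testing against additive characters restricted to this set gives
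\begin{equation}\label{coset}
\int_{Y_0+\Lambda}K_{m,\chi}(Y)\psi(\tr TY)\ud Y=\wh K_{m,\chi}(T)\one_\Lambda(Y_0)\qquad(Y_0\in S_m).
\end{equation}

We may assume that $T=\diag(t,T')$ with $t\in F^\times$. Write $Y=\left(\begin{smallmatrix}x&{}^tv\\ v&Z\end{smallmatrix}\right)$, so that
\[
K_{m,\chi}(Y)=\chi(x)|x|^{-\frac{m+1}2}K_{m-1,\chi'}(Z-x^{-1}v\,{}^tv),\qquad\chi'=\chi|\cdot|^{-\frac12}.
\]
Apply \eqref{coset} with $Y_0=0$ and with $\Lambda=B\times\Lambda_1\times\Lambda_2$ in the coordinates $(x,v,Z)$. Evaluate the integral over $Z$ by \eqref{coset} in size $m-1$. This gives
\[
\wh K_{m,\chi}(T)=\wh K_{m-1,\chi'}(T')\int_B\int_{\Lambda_1}\chi(x)|x|^{-\frac{m+1}2}\psi(tx+x^{-1}T'[v])\one_{\Lambda_2}(x^{-1}v\,{}^tv)\ud v\ud x .
\]
The integrand is bounded, so letting $\Lambda_2$ grow removes the last factor. Every nonzero $x\in B$ has the form $x_0c^2$ with $|c|\leq1$ and $x_0$ in a finite set. Thus, for large $\Lambda_1$, formula \eqref{weil} evaluates the integral over $v$ for all these $x$ at once. We obtain the recursion
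\begin{equation}\label{rec}
\wh K_{m,\chi}(T)=|\det2T'|^{-\frac12}\,\wh K_{m-1,\chi'}(T')\cdot I,\qquad I=\int_F\chi(x)\omega(xT')\psi(tx)\frac{\mathrm{d}x}{|x|},
\end{equation}
with $\wh K_{0,\chi}=1$.

If $m$ is odd, then $\omega(xT')=\omega(T')\chi_{T'}(x)$. If $m$ is even, then $\omega(xT')=\omega(xT)\omega(-tx)=\omega(T)\chi_T(x)\omega(-tx)$. By \eqref{tate} and Lemma \ref{lem:sweet} respectively,
\begin{equation}\label{I}
I=\begin{cases}
\omega(T')\,(\chi\chi_{T'})(-t)^{-1}\,\gamma(0,\chi\chi_{T'})^{-1},&m\text{ odd},\\[2pt]
\omega(T)\,|2|^{\frac12}\,(\chi\chi_T)(-4t)^{-1}\,\gamma(\half,\chi\chi_T)\,\gamma(0,\chi^2)^{-1},&m\text{ even}.
\end{cases}
\end{equation}
Put $\beta_m(\chi)=\gamma(\frac{1-m}2,\chi)\prod_{1\leq r\leq m/2}\gamma(2r-m,\chi^2)$. Then $\beta_0(\chi)=\gamma(\frac12,\chi)$ and $\beta_{2n}=\beta_\psi$. The ratio $\beta_m(\chi)/\beta_{m-1}(\chi')$ is $1$ for odd $m$ and $\gamma(0,\chi^2)$ for even $m$. Since $\det2T=2t\det2T'$, induction with \eqref{rec} and \eqref{I} gives
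\[
\beta_m(\chi)\wh K_{m,\chi}(T)=\kappa(T)\cdot\begin{cases}
\chi(-\half\det2T)^{-1},&m\text{ odd},\\[2pt]
\gamma(\half,\chi\chi_T)\chi(\det2T)^{-1},&m\text{ even}.
\end{cases}
\]
Here $\kappa=1$ in size zero, and $\kappa(T)/\kappa(T')$ equals $\omega(T')\chi_{T'}(-t)$ for odd $m$ and $\omega(T)\chi_T(-t)$ for even $m$. This proves \eqref{mult} on $S_{2n}^\circ$.

The right-hand side of \eqref{mult} is a linear combination of the families $\one_OK_{\chi^{-1}|\cdot|^\delta}$, with coefficients rational in $\chi$. By Corollary \ref{cor:cont}, the difference of the two sides is a rational family of $\chi^{-2}|\cdot|^{2\delta}$-homogeneous distributions, and it vanishes on $S_{2n}^\circ$. By Lemma \ref{lem:hom} it is zero for generic $\chi$, and hence identically.
\end{proof}

\begin{cor}\label{cor:mult}
Let $Q(z)=\prod_{i=1}^{2n+1}(1-q^{-i}z^2)$, and let $u\in\CC_c^\infty(S_{2n})$.
\begin{enumerate}
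\item The function $Q(\chi(\varpi)^{-1})\beta_\psi(\chi)K_\chi(u)$ is polynomial in $\chi$.
\item For unitary $\chi$, we have $\|(\beta_\psi(\chi)K_\chi)*u\|_2=\|u\|_2$.
\end{enumerate}
\end{cor}

\begin{proof}
In \eqref{mult}, the $\gamma$-factor has a simple pole at a point where $\chi^2=|\cdot|$. By Corollary \ref{cor:cont}, the family $\one_OK_{\chi^{-1}|\cdot|^\delta}$ has at most simple poles, at points where $\chi^2=|\cdot|^i$ with $2\leq i\leq2n+1$. This gives (1). For unitary $\chi$, the function \eqref{mult} has absolute value one almost everywhere, which gives (2).
\end{proof}

\section{The Fourier Operator on $\BG_m\times\Sp_{2n}$}\label{sec-X}

\subsection{Cayley coordinates on $X$}\label{ssec-cone}

Let $J=\left(\begin{smallmatrix}0&1_n\\-1_n&0\end{smallmatrix}\right)$ and $A^*=J^{-1}\,{}^t\!AJ$, so that $H=\{h\mid h^*h=1\}$. Give $W=F^{2n}\oplus F^{2n}$ the symplectic form $\diag(J,-J)$. For square matrices $A,B$ of size $2n$, let $[A;B]\in\bigwedge^{2n}W$ be the exterior product of the columns of $\left(\begin{smallmatrix}A\\B\end{smallmatrix}\right)$. We realize $X$ as the cone over the Lagrangian Grassmannian:
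\[
X=\{[A;B]\neq0\mid A^*A=B^*B\}.
\]
The group $\Sp(W)$ is transitive on $X$. The stabilizer of $x_0=[1;1]$ is $[P,P]$, where $P$ stabilizes the diagonal. The Gram determinant
\[
\pair{[A;B],[A';B']}=\det(A^*A'-B^*B')
\]
is a symmetric $\Sp(W)$-invariant pairing on $X$.

We use the two open embeddings
\[
\iota(a,h)=a\,[h;1],\qquad j(t,Y)=t\,[JY+\half;JY-\half]
\]
of $G$ and of $F^\times\times S_{2n}$ into $X$. The first is the doubling embedding, so that $\phi_f(a,h)=|a|^\delta f(\iota(a,h))$. Since $(JY)^*=-JY$, we have
\begin{equation}\label{pairing}
\pair{x_0,j(t,Y)}=t,\qquad\pair{j(t,Y),j(t',Y')}=tt'\det(Y-Y').
\end{equation}
The image of $j$ is $\{x\mid\pair{x_0,x}\neq0\}$, as one sees by normalizing $A-B$ to be $1$. Its translates $U_z=\{x\mid\pair{z,x}\neq0\}$, for $z\in X$, will be called {\sl charts}.

Since $[P,P]$ is unimodular, $X$ has an invariant measure $\mathrm{d}x$. Dilation by $t$ multiplies it by $|t|^{2\delta}$, the value of the modular character of $P$. The complements of $\iota(G)$ and of the charts are hypersurfaces, and have measure zero. We normalize $\mathrm{d}x$ by the first of the two formulas
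\begin{equation}\label{measure}
\mathrm{d}x=c_0|a|^{2\delta}\ud^*a\ud h,\qquad\mathrm{d}x=|t|^{2\delta}\ud^*t\ud Y .
\end{equation}
The second formula holds up to a constant, because the unipotent radical of $P$ acts by translations in $Y$. To find the constant, note that $j(t,Y)=\iota(a,h)$ with
\[
a=t\det(JY-\half),\qquad h=(JY+\half)(JY-\half)^{-1}=-(1+4JY+\cdots).
\]
At $Y=0$ we get $|a|^{2\delta}=|4|^{-n(2n+1)}|t|^{2\delta}$ and $c_0\ud h=|4|^{n(2n+1)}\ud Y$. So the constant is $1$.

\begin{lem}\label{lem:cover}
Every compact open set $\Omega\subset X$ has a finite partition into compact open sets, any two of which lie in a common chart.
\end{lem}

\begin{proof}
Two given points lie in $U_z$ for almost every $z$. Hence the open sets $U_z\times U_z$ cover $\Omega\times\Omega$. Partition $\Omega$ into pieces of diameter less than a Lebesgue number of this cover.
\end{proof}

\subsection{Plancherel theorem on $X$}

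For $f\in\CC_c^\infty(X)$ and $\Re\chi\geq\delta$, put
\[
R_\chi f(x)=\int_X\chi(\pair{x,y})\,|\pair{x,y}|^{-\delta}f(y)\ud y .
\]
The operator $R_\chi$ commutes with $\Sp(W)$, and $R_\chi f(tx)=\chi(t)|t|^{-\delta}R_\chi f(x)$. Let $\tau$ be the unitary operator $\tau f(x)=q^\delta f(\varpi^{-1}x)$. On functions on $G$ it corresponds to $\tau\phi(a,h)=\phi(\varpi^{-1}a,h)$. We have
\begin{equation}\label{tau}
\tau R_\chi=\chi(\varpi)^{-1}R_\chi,\qquad R_\chi\tau=\chi(\varpi)R_\chi .
\end{equation}

\begin{thm}\label{thm:X}
For $f\in\CC_c^\infty(X)$ and $x\in X$, the function $Q(\chi(\varpi)^{-1})\beta_\psi(\chi)R_\chi f(x)$ is polynomial in $\chi$. Hence we may define
\[
\CF_{X,\psi}f(x)=\int_{\wh{F^\times}}\beta_\psi(\chi)R_\chi f(x)\ud\chi .
\]
This operator has the following properties.
\begin{enumerate}
\item $Q(\tau)\CF_{X,\psi}f$ lies in $\CC_c^\infty(X)$.
\item $\CF_{X,\psi}$ extends to an isometry of $L^2(X)$.
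\item $\CF_{X,\psi}$ is unitary with inverse $\CF_{X,\psi^{-1}}$, and $\CF_{X,\psi}^2f(x)=f(-x)$.
\end{enumerate}
\end{thm}

\begin{proof}
Suppose first that $f$ is supported in the image of $j$, and put
\[
u_\chi(Y)=\int_{F^\times}|t|^\delta f(j(t,Y))\chi(t)\ud^*t .
\]
This is a finite linear combination of fixed test functions on $S_{2n}$, with coefficients polynomial in $\chi$. By \eqref{pairing} and \eqref{measure},
\begin{equation}\label{conv}
R_\chi f(j(t,Y))=\chi(t)|t|^{-\delta}\,(K_\chi*u_\chi)(Y).
\end{equation}
By Lemma \ref{lem:cover}, a general $f$ is a sum of functions each supported in a chart that contains $x$. The first assertion therefore follows from \eqref{conv}, equivariance and Corollary \ref{cor:mult}(1). The integral defining $\CF_{X,\psi}f$ makes sense because $Q$ has no zero on the unit circle.

(1) By \eqref{tau}, the function $t\mapsto|t|^\delta(Q(\tau)\CF_{X,\psi}f)(tx)$ is the inverse Mellin transform of a polynomial function. It thus lies in $\CC_c^\infty(F^\times)$. Moreover $\CF_{X,\psi}f$ is invariant under any compact open subgroup $K'\subset\Sp(W)$ that fixes $f$. Since the Grassmannian is compact, $F^\times\times K'$ has finitely many orbits on $X$, and (1) follows.

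(2) Let $f$ be supported in the image of $j$. Apply the Plancherel theorem on $F^\times$ to \eqref{conv}, then Corollary \ref{cor:mult}(2), and then the Plancherel theorem again:
\[
\|\CF_{X,\psi}f\|_2^2=\int_{\wh{F^\times}}\|(\beta_\psi(\chi)K_\chi)*u_\chi\|_2^2\ud\chi=\int_{\wh{F^\times}}\|u_\chi\|_2^2\ud\chi=\|f\|_2^2 .
\]
By polarization and equivariance, $\CF_{X,\psi}$ preserves the inner product of any two functions supported in a common chart. By Lemma \ref{lem:cover} it preserves all inner products on $\CC_c^\infty(X)$.

(3) The pairing on $X$ is symmetric, and $\beta_\psi(\chi)$ is the complex conjugate of $\beta_{\psi^{-1}}(\bar\chi)$. So for $f,f'\in\CC_c^\infty(X)$ we have the identity of inner products
\[
(\beta_\psi(\chi)R_\chi f,\,f')=(f,\,\beta_{\psi^{-1}}(\bar\chi)R_{\bar\chi}f'),
\]
first for large $\Re\chi$ and then by continuation. Integration over $\wh{F^\times}$ shows that $\CF_{X,\psi^{-1}}$ is the adjoint of $\CF_{X,\psi}$. Both are isometries, so they are unitary and mutually inverse. Finally $\beta_{\psi^{-1}}(\chi)=\chi(-1)\beta_\psi(\chi)$. Hence $\CF_{X,\psi^{-1}}f(x)=\CF_{X,\psi}f(-x)$, which gives the last formula.
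\end{proof}

\subsection{Proof of Theorem \ref{thm:L2}}

The map $\theta[A;B]=[-B;A]$ is an involution of $X$ that preserves the pairing. It satisfies $\theta\iota(a,h)=\iota(a,-h^{-1})$, so it also preserves the measure. Hence it commutes with $\CF_{X,\psi}$. Since
\[
\pair{\theta\iota(a,h),\iota(a',h')}=aa'\det(hh'+1),
\]
the inner integral in \eqref{FG}, for $\phi=\phi_f$ and $g=(a,h)$, equals $|a|^\delta\beta_\psi(\chi)R_\chi f(\theta\iota(a,h))$. Thus \eqref{FG} is well defined, and
\begin{equation}\label{GX}
\CF_{\rho,\psi}\phi_f=\phi_{(\CF_{X,\psi}f)\circ\theta}.
\end{equation}
By \eqref{measure}, the map $f\mapsto\sqrt{c_0}\,\phi_f$ is unitary from $L^2(X)$ onto $L^2(G)$. Theorem \ref{thm:X} now shows that $\CF_{\rho,\psi}$ is unitary with inverse $\CF_{\rho,\psi^{-1}}$, and that $\CF_{\rho,\psi}^2\phi(a,h)=\phi(-a,h)$. The last formula shows that $\CF_{\rho,\psi}$ interchanges $\CC_X(G)$ and $\CF_{\rho,\psi}\CC_X(G)$. It therefore maps their sum $\CS_\rho(G)$ onto itself. \qed

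\subsection{Comparison with the principal value}

Fix $f\in\CC_c^\infty(X)$ and $x\in X$. Let $r(t)\ud^*t$ be the image on $F^\times$ of the measure $|\pair{x,y}|^{-\delta}f(y)\ud y$ under $y\mapsto t=\pair{x,y}$. For $x=x_0$ this is the Radon transform $r(t)=|t|^\delta\int f(j(t,Y))\ud Y$. In general $r$ is invariant under an open subgroup of $\CO^\times$ and vanishes for large $|t|$. Put
\[
I_k(r)=\int_{q^{-k}\leq|t|\leq q^k}\eta(t)r(t)\ud^*t .
\]
The principal value of \cite[Definition 5.1]{JLZ} is $\lim_kI_k(r)$, up to a power of $|2|$ and a dilation of $x$ by a power of $2$. Both come from the choice of a Weyl element, and both are removed there in the passage from $X$ to $G$.

\begin{pro}\label{pro:pv}
If $\lim_kI_k(r)$ exists, it equals $\CF_{X,\psi}f(x)$. The limit exists for all $x$ when $f$ lies in a certain subspace of $\CC_c^\infty(X)$ that is dense in $L^2(X)$. For some $f$ and $x$ it does not exist.
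\end{pro}

\begin{proof}
We first locate the poles $\mu$ of $\chi\mapsto R_\chi f(x)$. By \eqref{conv} and Corollary \ref{cor:cont}, they are simple and satisfy $\mu^2=|\cdot|^i$ with $0\leq i<2n$. If $i$ is even, then $\beta_\psi(\mu)=0$ by \eqref{beta}. If $i$ is odd, then $\beta_\psi$ has a pole at $\mu$, except at $\mu_0=|\cdot|^{n-1/2}$, where it is finite. Since $\beta_\psi(\chi)R_\chi f(x)$ has only simple poles, $\mu_0$ is the only possible pole with $i$ odd.

For large $\Re\chi$ we have $\int r(t)\chi(t)\ud^*t=R_\chi f(x)$. By partial fractions, there are constants $c_\mu\neq0$ such that $r^-=r-\sum_\mu c_\mu\mu^{-1}$ vanishes near $0$, and $\int r^-(t)\chi(t)\ud^*t=R_\chi f(x)$ for $\Re\chi<0$. Move the contours that define $\eta$ and $\CF_{X,\psi}f(x)$ to $\Re\chi=-1$. No pole is crossed, and we find that $I_k(r^-)\to\CF_{X,\psi}f(x)$.

Next, $I_k(\mu^{-1})$ is a partial sum of the expansion of $\beta_\psi(\mu_s)$ in increasing powers of $q^s$, evaluated at $s=0$. The poles $\nu$ of $\beta_\psi$ in the component of $\mu$ are simple and differ from $\mu$. So for large $k$ this partial sum is $\beta_\psi(\mu)+\sum_\nu c_{\mu,\nu}(\nu/\mu)(\varpi)^k$, with all $c_{\mu,\nu}\neq0$. Hence
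\[
I_k(r)=\CF_{X,\psi}f(x)+\sum_\mu c_\mu\beta_\psi(\mu)+\sum_{\mu,\nu}c_\mu c_{\mu,\nu}(\nu/\mu)(\varpi)^k+o(1).
\]
A linear combination of geometric progressions with distinct ratios, all different from $1$, converges only if every ratio that occurs has absolute value less than $1$. If $\mu_0$ is a pole, then the ratio $-q^{n-1}$ occurs exactly once, for $\mu=\mu_0$ and $\nu(\varpi)=-q^{-1/2}$. In that case the limit does not exist. So if the limit exists, the first sum is zero and the second tends to zero. This proves the first assertion.

Let $D(z)=\prod_{i=0}^{2n-1}(z^2-q^{-i})$. For $f\in D(\tau)\CC_c^\infty(X)$ there are no poles $\mu$, by \eqref{tau}, so the limit exists. This subspace is dense because $\tau$ is unitary and has no eigenvectors. Finally, take $x=j(1,0)$ and $f(j(t,Y))=\one_{\CO^\times}(t)\one_V(Y)$. Here $V$ is a small compact open neighborhood of a matrix of corank one, on which $\det$ is one of a system of coordinates. By \eqref{conv}, $\mu_0$ is then a pole.
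\end{proof}

\section{Gamma Functions and $L$-functions}\label{sec-gamma}

We write $\CF=\CF_{\rho,\psi}$, $\sigma=\chi\otimes\pi$ and $z=q^{\frac12-s}$. For a function $\phi$ on $G$, let $\phi_\ell=\one_{G_\ell}\phi$. For $h\in H$, let $\|h\|=\max_{i,j}|h_{ij}|$. Then $\|h\|=\|h^{-1}\|\geq1$ and $\|hh'\|\leq\|h\|\,\|h'\|$.

\subsection{Convergence of the zeta integrals}

\begin{lem}\label{lem:decay}
Every $\phi\in\CS_\rho(G)$ is bi-invariant under a compact open subgroup. There are $C,\epsilon>0$ such that, for all $\ell$, the function $\phi_\ell$ is supported in $\|h\|\leq Cq^\ell$ and satisfies $\|\phi_\ell\|_2\leq Cq^{-\epsilon\ell}$. In particular $\phi_\ell\in\CC_c^\infty(G)$, and $\phi_\ell=0$ for $\ell\ll0$.
\end{lem}

\begin{proof}
First let $\phi=\phi_f$ with $f\in\CC_c^\infty(X)$. It is bi-invariant under a compact open subgroup because the action of $G\times G$ extends to $X$. The numbers $ah_{ij}$ are, up to sign, Pl\"ucker coordinates of $\iota(a,h)$. They are bounded on the support of $f$, which gives the bound on $\|h\|$. By \eqref{measure}, $\|\phi_\ell\|_2^2$ is at most a constant times the measure of the part of that support where $|a|=q^{-\ell}$. In each chart, the Pl\"ucker coordinate $a$ is a nonzero polynomial in $(t,Y)$. The part of a compact set where a nonzero polynomial has absolute value at most $q^{-\ell}$ has measure $O(q^{-2\epsilon\ell})$ for some $\epsilon>0$. We may take $\epsilon<\frac12$.

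For general $\phi$, Theorem \ref{thm:X}(1) shows that $\phi'=Q(\tau)\phi$ lies in $\CC_X(G)$. Write $Q(z)^{-1}=\sum_{k\geq0}\alpha_kz^k$, so that $\alpha_k=O(q^{-k/2})$. Then $\phi_\ell=\sum_{k\geq0}\alpha_k\tau^k(\phi'_{\ell-k})$, and the assertions pass from $\phi'$ to $\phi$.
\end{proof}

For a matrix coefficient $\varphi$ of $\pi$, the integral $\int_{\|h\|\leq R}|\varphi|^2\ud h$ grows at most like a power of $R$. If $\pi$ is tempered, it grows at most like a power of $\log R$ (\cite[\S\S I.4, II.1 and III.2]{Wal03}). Now let $\varphi$ be a matrix coefficient of $\sigma$. By Lemma \ref{lem:decay} and the Cauchy--Schwarz inequality,
\begin{equation}\label{series}
\CZ(s,\phi,\varphi)=\sum_{\ell\gg-\infty}z^\ell\int_G\phi_\ell\,\varphi
\end{equation}
converges absolutely for large $\Re s$. If $\sigma$ is tempered, by which we mean that $\pi$ is tempered and $\chi$ is unitary, it converges absolutely for $\Re s\geq\frac12$.

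\subsection{The local factors}

We recall the local factors in the form given by Lapid and Rallis (\cite[Theorem 4 and \S\S9--10]{LR05}, with the corrections of \cite[\S5]{Kk18}). The same normalization is used in \cite[\S2.2]{JLZ}.

For $f\in\CC_c^\infty(X)$, the function $f_\chi(x)=\int f(ax)\chi(a)|a|^\delta\ud^*a$ is a section of the degenerate principal series of $\Sp(W)$. By \eqref{pairing} and \eqref{measure}, $R_\chi f(x_0)=\int f_\chi(j(1,Y))\ud Y$. The Weyl element $(1,-1)\in H\times H$ sends $x_0$ to $j(2^{2n},0)$. So $R_\chi f$ is $\chi(2)^{2n}|2|^{n(2n+1)}$ times the standard intertwining integral of $f_\chi$, and $\beta_\psi(\chi)R_\chi f$ is the normalized one. The $\gamma$-factor is defined by
\begin{equation}\label{LR}
\int_H\beta_\psi(\chi)R_\chi f(\iota(1,h))\varphi(h)\ud h=\pi(-1)\,\gamma(\half,\chi\otimes\pi)\int_Hf_\chi(\iota(1,h))\varphi(h)\ud h
\end{equation}
for matrix coefficients $\varphi$ of $\pi$. We use \eqref{LR} only for $f$ supported in $\iota(G)$ and $\Re\chi\ll0$, where both integrals converge. The factors have the following two properties.

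\begin{enumerate}
\item[(L1)] We have $\gamma(s,\sigma)=\varepsilon(s,\sigma)L(1-s,\wt\sigma)/L(s,\sigma)$. Here $\varepsilon$ is a monomial in $q^{-s}$, and $L^{-1}$ is a polynomial in $q^{-s}$ with constant term $1$. Twisting $\chi$ by $|\cdot|^{s_0}$ shifts $s$ by $s_0$, and replacing $\pi$ by $\wt\pi$ changes nothing. For unramified $\sigma$ the $L$-factor is the usual one, and $\varepsilon=1$ if $\psi$ has conductor $\CO$.
\item[(L2)] Let $I_\lambda$, for $\lambda\in\BC^m$, be the representation of $H$ obtained by normalized parabolic induction from $\pi_1|\det|^{\lambda_1}\otimes\dots\otimes\pi_m|\det|^{\lambda_m}\otimes\pi_0$, with all $\pi_i$ irreducible and tempered. Suppose that $\lambda_1>\dots>\lambda_m>0$ and $\pi$ is the Langlands quotient of $I_\lambda$, or that $\lambda\in i\BR^m$ and $\pi$ is an irreducible summand of $I_\lambda$. Then
\[
L(s,\chi\otimes\pi)=L(s,\chi\otimes\pi_0)\prod_{i=1}^mL(s+\lambda_i,\chi\pi_i)L(s-\lambda_i,\chi\wt\pi_i),
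\]
with Godement--Jacquet factors in the product. The same formula holds for $\varepsilon$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm:coef}}

By \eqref{FG}, the distribution $\Phi_{\rho,\psi}$ is invariant under conjugation, and $\CF\xi=\Phi_{\rho,\psi}*\xi^\vee$ for $\xi\in\CC_c^\infty(G)$. If $\xi$ is supported in $G_\ell$, it follows that
\begin{equation}\label{slice}
(\CF\xi)_k=\Phi_{k+\ell}*\xi^\vee .
\end{equation}
This function has compact support by Lemma \ref{lem:decay}. So each $\Phi_k$ is invariant and essentially compact. That is, it belongs to the Bernstein center \cite{Ber84}, and it acts on $\sigma$ by a scalar $\sigma(\Phi_k)$. For a matrix coefficient $\varphi$ of $\sigma$, formula \eqref{slice} gives
\begin{equation}\label{scalar}
\int_G(\CF\xi)_k\,\varphi^\vee=\wt\sigma(\Phi_{k+\ell})\int_G\xi\varphi .
\end{equation}

By \eqref{GX} and Mellin inversion, for $\Re\chi\leq0$ we have
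\[
\int_{F^\times}\CF\phi_f(a,h)\chi(a)^{-1}\ud^*a=\beta_\psi(\chi)R_\chi f(\iota(1,-h^{-1})).
\]
After the substitution $h\mapsto-h^{-1}$, the definition \eqref{LR} for $\chi_s$ therefore says that
\[
\CZ(1-s,\CF\xi,\varphi^\vee)=\gamma(s,\sigma)\CZ(s,\xi,\varphi)\qquad(\xi\in\CC_c^\infty(G),\ \Re s\ll0).
\]
Choose $\xi$ supported in $G_0$ with $\int\xi\varphi=1$. By \eqref{series} and \eqref{scalar},
\begin{equation}\label{gamma}
\sum_k\wt\sigma(\Phi_k)z^{-k}=\CZ(1-s,\CF\xi,\varphi^\vee)=\gamma(s,\sigma)\qquad(\Re s\ll0).
\end{equation}
Replacing $(\sigma,s)$ by $(\wt\sigma,\frac12-s)$ gives $\sum_k\sigma(\Phi_k)q^{-ks}=\gamma(\frac12-s,\wt\sigma)$ for large $\Re s$. Since $(\chi_s\otimes\pi)(\Phi_k)=q^{-ks}\sigma(\Phi_k)$, this is the theorem. \qed

\subsection{Functional equation and $L$-functions}

We now regard zeta integrals as the formal series \eqref{series}. Note that replacing $s$ by $1-s$ replaces $z$ by $z^{-1}$.

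\begin{pro}\label{pro:formal}
For $\phi\in\CS_\rho(G)$ and a matrix coefficient $\varphi$ of $\sigma$, the identity
\begin{equation}\label{formal}
L(1-s,\wt\sigma)^{-1}\,\CZ(1-s,\CF\phi,\varphi^\vee)=\varepsilon(s,\sigma)\,L(s,\sigma)^{-1}\,\CZ(s,\phi,\varphi)
\end{equation}
holds between formal series in $z$ and $z^{-1}$.
\end{pro}

\begin{proof}
By shifting $s$ we may assume that $\chi$ is unitary. Suppose first that $\pi$ is tempered. By Theorem \ref{thm:L2}, we have $(\CF\phi)_k=\sum_\ell(\CF\phi_\ell)_k$ in $L^2(G)$, and the $\ell$-th term has norm at most $\|\phi_\ell\|_2=O(q^{-\epsilon\ell})$. Let $e$ be the idempotent of a compact open subgroup under which $\phi$ is bi-invariant. By \eqref{slice},
\[
(\CF\phi_\ell)_k=(\CF e)_{k+\ell}*(\phi_\ell)^\vee .
\]
By Lemma \ref{lem:decay}, this function is supported where $\|h\|=O(q^{k+2\ell})$. The Cauchy--Schwarz inequality then gives $\sum_\ell\int|(\CF\phi_\ell)_k\,\varphi^\vee|<\infty$. So we may integrate term by term, and \eqref{scalar} yields
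\[
\int_G(\CF\phi)_k\,\varphi^\vee=\sum_\ell\wt\sigma(\Phi_{k+\ell})\int_G\phi_\ell\,\varphi .
\]
This says that
\[
\CZ(1-s,\CF\phi,\varphi^\vee)=\Big(\sum_k\wt\sigma(\Phi_k)z^{-k}\Big)\CZ(s,\phi,\varphi)
\]
on the circle $|z|=1$. All three series converge absolutely there, since each is a zeta integral of a tempered representation. By \eqref{gamma} and (L1), the series in parentheses times $L(1-s,\wt\sigma)^{-1}$ equals $\varepsilon(s,\sigma)L(s,\sigma)^{-1}$. This proves \eqref{formal} for tempered $\pi$.

A general $\pi$ is the Langlands quotient of some $I_{\lambda^\circ}$. Realize all the $I_\lambda$ on one space by restriction to $\Sp_{2n}(\CO)$. Then $\varphi=\varphi_{\lambda^\circ}$, where $\varphi_\lambda$ is the matrix coefficient of $\chi\otimes I_\lambda$ attached to a fixed pair of vectors. Consider \eqref{formal} for $\varphi_\lambda$, with the factors given by the products in (L2). The coefficient of a given power of $z$ on either side involves only finitely many integrals of $\varphi_\lambda$ or $\varphi_\lambda^\vee$ against functions in $\CC_c^\infty(G)$. It is therefore entire in $\lambda$. For $\lambda\in i\BR^m$ the two coefficients agree, since $I_\lambda$ is then a finite direct sum of irreducible tempered representations with these factors. Hence they agree for all $\lambda$, and in particular at $\lambda^\circ$.
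\end{proof}

The right-hand side of \eqref{formal} has only finitely many negative powers of $z$, and the left-hand side has only finitely many positive powers. So both sides are Laurent polynomials. This proves Theorem \ref{thm:FE} and the first assertion of Theorem \ref{thm:L}.

\subsection{The basic function}

Replacing $\psi(x)$ by $\psi(cx)$ multiplies $\beta_\psi(\chi)$ by a constant times $\chi(c)^{2n+1}$. This changes $\CF$ only by a constant and a translation in $a$, so it does not change $\CS_\rho(G)$. We may thus assume that $\psi$ has conductor $\CO$.

For $x\in\bigwedge^{2n}W$, let $\|x\|$ be the largest absolute value of its coordinates. The set $\{x\in X\mid\|x\|=1\}$ is a single orbit of $\Sp(W)\cap\GL_{4n}(\CO)$, and it is stable under $\theta$. Let $f^\circ$ be its characteristic function, and let $\phi^\circ=\phi_{f^\circ}$. Then $R_\chi f^\circ=0$ for ramified $\chi$, while
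\[
R_{|\cdot|^s}f^\circ(x)=c(s)\|x\|^{s-\delta},\qquad c(s)=\int_{S_{2n}}\|j(1,Y)\|^{-s-\delta}\ud Y .
\]
Integral row operations show that $\|j(1,Y)\|=\|[1;Y+\frac12J]\|=\|[1;Y+Y_0]\|$, where $Y_0=\frac12\left(\begin{smallmatrix}0&1_n\\1_n&0\end{smallmatrix}\right)$ is symmetric. This holds also for $p=2$. Put $\zeta(s)=(1-q^{-s})^{-1}$. The Gindikin--Karpelevich formula (\cite[Part A]{GPSR87}, \cite[Theorem 13.6]{S97}) gives
\[
c(s)=\int_{S_{2n}}\|[1;Y]\|^{-s-\delta}\ud Y=\frac{\zeta(s-n+\frac12)}{\zeta(s+n+\frac12)}\prod_{r=1}^n\frac{\zeta(2s-2n+2r)}{\zeta(2s+2r-1)} .
\]
Since $\gamma(s,1)=\zeta(1-s)/\zeta(s)$, we obtain
\[
\beta_\psi(|\cdot|^s)\,c(s)=\frac{b(q^{-s})}{b(q^s)},\qquad b(w)=(1-q^{-\delta}w)\prod_{r=1}^n(1-q^{1-2r}w^2).
\]
The function $f^\circ$ is the average of $\|x\|^{s-\delta}$ over the unramified unitary characters $|\cdot|^s$, and $\tau$ multiplies $\|x\|^{s-\delta}$ by $q^s$. The zeros of $b$ lie outside the closed unit disc, so $b(\tau)$ is inverted by a power series in $\tau$. Hence $\CF\phi^\circ=b(\tau^{-1})b(\tau)^{-1}\phi^\circ$.

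Define $\BL_\rho=b(\tau)^{-1}\phi^\circ$. It is bi-invariant under $K_G$, and
\[
b(\tau)\BL_\rho=\phi^\circ,\qquad b(\tau^{-1})\BL_\rho=\CF\phi^\circ .
\]
The Laurent polynomials $b(w)$ and $b(w^{-1})$ are coprime, and $\CS_\rho(G)$ is a $\BC[\tau^{\pm1}]$-module. Therefore $\BL_\rho\in\CS_\rho(G)$. By \eqref{tau} we have $\CF\tau=\tau^{-1}\CF$, so $\CF\BL_\rho=b(\tau^{-1})^{-1}\CF\phi^\circ=\BL_\rho$.

Finally, $\|\iota(a,h)\|\geq|a|$, with equality exactly when $h\in\Sp_{2n}(\CO)$. It follows that $(\BL_\rho)_\ell=0$ for $\ell<0$ and that $(\BL_\rho)_0=\one_{K_G}$. For unramified $\sigma$, the series $L(s,\sigma)^{-1}\CZ(s,\BL_\rho,\varphi_\circ)$ is thus a power series in $z$ with constant term $1$. By \eqref{formal}, with $\varepsilon=1$ and $\CF\BL_\rho=\BL_\rho$, it is also a power series in $z^{-1}$. So it equals $1$. This completes the proof of Theorem \ref{thm:L}. \qed

\begin{thebibliography}{GPSR87}

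\bibitem[Ber84]{Ber84} J. Bernstein, \emph{Le ``centre'' de Bernstein} (written by P. Deligne), in: Repr\'esentations des groupes r\'eductifs sur un corps local, Hermann, 1984, 1--32.

\bibitem[BK00]{BK00} A. Braverman and D. Kazhdan, \emph{$\gamma$-functions of representations and lifting}, Geom. Funct. Anal. (2000), Special Volume, Part I, 237--278.

\bibitem[BK02]{BK02} A. Braverman and D. Kazhdan, \emph{Normalized intertwining operators and nilpotent elements in the Langlands dual group}, Mosc. Math. J. \textbf{2} (2002), 533--553.

\bibitem[GPSR87]{GPSR87} S. Gelbart, I. Piatetski-Shapiro and S. Rallis, \emph{Explicit constructions of automorphic $L$-functions}, Lecture Notes in Math. 1254, Springer, 1987.

\bibitem[GGH+25]{GGH} J. R. Getz, A. Guti\'errez Terradillos, F. Hosseinijafari, A. Slipper, G. Xi, H. Yao and A. Zhao, \emph{The $\rho$-Fourier transform}, arXiv:2512.00182.

\bibitem[GHL21]{GHL} J. R. Getz, C.-H. Hsu and S. Leslie, \emph{Harmonic analysis on certain spherical varieties}, arXiv:2103.10261.

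\bibitem[GJ72]{GJ72} R. Godement and H. Jacquet, \emph{Zeta functions of simple algebras}, Lecture Notes in Math. 260, Springer, 1972.

\bibitem[HY26]{HY} C.-H. Hsu and H. Yao, \emph{Schwartz spaces on $L$-monoids: non-Archimedean}, arXiv:2607.28507.

\bibitem[Ik17]{Ik17} T. Ikeda, \emph{On the functional equation of the Siegel series}, J. Number Theory \textbf{172} (2017), 44--62.

\bibitem[JPSS81]{JPSS} H. Jacquet, I. Piatetski-Shapiro and J. Shalika, \emph{Conducteur des repr\'esentations du groupe lin\'eaire}, Math. Ann. \textbf{256} (1981), 199--214.

\bibitem[JLZ24]{JLZ} D. Jiang, Z. Luo and L. Zhang, \emph{Harmonic analysis and gamma functions on symplectic groups}, Mem. Amer. Math. Soc. \textbf{295} (2024), no.~1473. Our citations refer to arXiv:2006.08126.

\bibitem[Kk18]{Kk18} H. Kakuhama, \emph{On the local factors of irreducible representations of quaternionic unitary groups}, arXiv:1804.02669.

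\bibitem[LR05]{LR05} E. Lapid and S. Rallis, \emph{On the local factors of representations of classical groups}, in: Automorphic representations, $L$-functions and applications: progress and prospects, de Gruyter, 2005, 309--359.

\bibitem[Li18]{Li18} W.-W. Li, \emph{Zeta integrals, Schwartz spaces and local functional equations}, Lecture Notes in Math. 2228, Springer, 2018.

\bibitem[PSR87]{PSR87} I. Piatetski-Shapiro and S. Rallis, \emph{Rankin triple $L$ functions}, Compositio Math. \textbf{64} (1987), 31--115.

\bibitem[Rao93]{Rao} R. Ranga Rao, \emph{On some explicit formulas in the theory of Weil representation}, Pacific J. Math. \textbf{157} (1993), 335--371.

\bibitem[Sh18]{Sh18} F. Shahidi, \emph{On generalized Fourier transforms for standard $L$-functions}, with an appendix by W.-W. Li, arXiv:1710.06841.

\bibitem[Shi97]{S97} G. Shimura, \emph{Euler products and Eisenstein series}, CBMS Regional Conf. Ser. in Math. 93, Amer. Math. Soc., 1997.

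\bibitem[St67]{St67} E. M. Stein, \emph{Analysis in matrix spaces and some new representations of $\SL(N,\BC)$}, Ann. of Math. (2) \textbf{86} (1967), 461--490.

\bibitem[Sw95]{Sw95} W. J. Sweet, \emph{Functional equations of $p$-adic zeta integrals and representations of the metaplectic group}, preprint, 1995.

\bibitem[Sz23]{Sz23} D. Szpruch, \emph{A $p$-adic analog of Hasse--Davenport product relation involving $\epsilon$-factors}, arXiv:2306.10928.

\bibitem[Tt50]{Tt50} J. Tate, \emph{Fourier analysis in number fields and Hecke's zeta-functions}, thesis, Princeton, 1950; in: Algebraic Number Theory, Academic Press, 1967, 305--347.

\bibitem[Wal03]{Wal03} J.-L. Waldspurger, \emph{La formule de Plancherel pour les groupes $p$-adiques (d'apr\`es Harish-Chandra)}, J. Inst. Math. Jussieu \textbf{2} (2003), 235--333.

\bibitem[We64]{W64} A. Weil, \emph{Sur certains groupes d'op\'erateurs unitaires}, Acta Math. \textbf{111} (1964), 143--211.

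\bibitem[Y14]{Y14} S. Yamana, \emph{$L$-functions and theta correspondences}, Invent. Math. \textbf{196} (2014), 651--732.

\end{thebibliography}

\end{document}
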